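\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,cite}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Nmin}{N_{\rm min}}

\title{Spin identification of the Randall--Sundrum resonance\\
from decay angles and QCD recoil at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spin of a heavy resonance is usually inferred from its decay-angle
distribution. For the Randall--Sundrum graviton, the anisotropies from gluon
fusion and quark annihilation partly cancel in this distribution. We show
that angular weights which depend on the number of accompanying jets recover
part of the lost information. They improve on every test based on the angle
alone, including the center-edge asymmetry and the likelihood ratio, and we
obtain the gain in closed form. For benchmark jet rates with Casimir scaling,
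full acceptance and negligible background, 96 dilepton events give an
expected 95\% C.L.\ exclusion of both a scalar and a $Z'$, whatever the
gluon-fusion fraction. The best angular analysis needs up to 155 events, and
the center-edge asymmetry has no uniform bound. For diphotons the worst case
falls from 1263 to 123 events. We also derive a spin-2 counterpart of the
Lam--Tung relation. At order $\alpha_s$, the lepton intensity normal to the
production plane is $5/4$ of the isotropic value, for any mass, rapidity,
transverse momentum and parton distributions.
\end{abstract}

\section{Introduction}

Many extensions of the Standard Model (SM) predict a narrow peak in
\begin{equation}
p+p\to l^+l^-+X \qquad (l=e,\mu). \label{proc}
\end{equation}
Its position and height would not reveal its origin, since a scalar, a $Z'$
and the lightest Randall--Sundrum (RS) graviton $G$ \cite{RS} can agree in
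both. The graviton is {\it identified} only when the lower spins are
excluded, and this takes many more events than discovery. CMS now excludes
graviton masses below 2.7 and 5.2~TeV for couplings $c=k/\bar M_{Pl}=0.01$
and $0.1$ \cite{CMS}. Any future sample will therefore be small.

The angular test was proposed in Ref.~\cite{Allanach} and developed into a
likelihood-ratio analysis in Ref.~\cite{Cousins}. Osland, Pankov, Paver and
Tsytrinov \cite{OPPT} used the center-edge asymmetry $A_{\rm CE}$
\cite{Dvergsnes} to exclude spin-0 and spin-1 together. They found that
$\Nmin\simeq70/\eps^2$ events are needed at 95\% C.L., where $\eps$ is the
gluon-fusion fraction, and obtained a reach of 3.2~TeV for $c=0.1$ and
100~fb$^{-1}$. The asymmetry was later expressed through pseudorapidities
\cite{Diener} and applied to diphotons at next-to-leading order \cite{Kumar}.
General parametrizations and likelihood analyses are given in
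Refs.~\cite{Gao,Bolognesi,Faccioli,Panico}. By the Neyman--Pearson lemma, the
likelihood ratio can be surpassed only by using more of the event.

Initial-state radiation is known to distinguish $gg$ from $q\bar q$
production \cite{Ebert,Bernon}, as does the rapidity \cite{Panico}. Recoil
has also entered spin studies, through simulations
\cite{Artoisenet,Englert} and through transverse-momentum categories in tests
of the Higgs boson spin \cite{ATLAS}. Jet rates by themselves cannot exclude
a generic scalar, whose production mechanism is unknown. Here we use the
{\it correlation} between jets and decay angle, which vanishes for every
scalar. We find the optimal observable, its exact gain over the best angular
analysis, and a version that needs no knowledge of $\eps$. The optimization
follows the method of optimal observables \cite{Atwood}.

An analysis of events with jets requires control of the graviton polarization
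under recoil. Beyond $2\to1$ kinematics, angular momentum conservation alone
allows a spin-2 particle to decay isotropically \cite{Faccioli}. We show that
the RS graviton cannot do so at order $\alpha_s$, because it obeys a sum rule
like that of Lam and Tung \cite{LamTung}. To our knowledge this sum rule is
new.

Sec.~\ref{sect:ang} collects the angular distributions, and
Sec.~\ref{sect:pol} treats the polarization at order $\alpha_s$. The
identification procedure is derived in Sec.~\ref{sect:id} and evaluated in
Sec.~\ref{sect:num}. Sec.~\ref{sect:concl} contains concluding remarks.

\section{Angular distributions}\label{sect:ang}

We consider a narrow resonance of mass $M$, rapidity $y$ and transverse
momentum $q_T$. Fermion masses, QED radiation and interference with the SM
are neglected. So is the SM background, except where stated; for $c=0.1$ it
is below 1\% of the dilepton signal \cite{OPPT}.

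Let $z=\cos\theta$ in the Collins--Soper frame \cite{CS}. After integration
over the azimuth, only the populations of the spin projection $m$ on the
polar axis matter. To all orders in QCD, the distribution in
$G\to l^+l^-$ is thus a mixture of
\begin{equation}
f_g=\tfrac58(1-z^4),\qquad f_q=\tfrac58(1-3z^2+4z^4),\qquad
f_0=\tfrac{15}{4}z^2(1-z^2), \label{shapes}
\end{equation}
for $|m|=2,1,0$, respectively. At leading order $gg$ fusion gives $f_g$,
$q\bar q$ annihilation gives $f_q$, and $f_0$ is absent. A scalar gives a
flat distribution. A $Z'$ with vector and axial couplings gives
$\frac38(1+z^2)$, apart from odd terms.

We take the acceptance to be uniform for $|z|\le z_c$, and define
$t=|z|/z_c$ and $\av{f}=\int_0^1f\,\dd t$. Each normalized density in $t$ is
written as $1+\delta(t)$. In terms of Legendre polynomials $P_n(t)$, with
$\av{P_2^2}=1/5$ and $\av{P_4^2}=1/9$,
\begin{equation}
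\delta_g=-\frac{z_c^4\left(\frac47P_2+\frac8{35}P_4\right)}{1-z_c^4/5},
\qquad
\delta_q=\frac{\left(\frac{16}7z_c^4-2z_c^2\right)P_2+\frac{32}{35}z_c^4P_4}
{1-z_c^2+4z_c^4/5}. \label{deltas}
\end{equation}
For $z_c=1$,
\begin{equation}
\delta_g=-\tfrac57P_2-\tfrac27P_4,\qquad
\delta_q=\tfrac5{14}P_2+\tfrac87P_4,\qquad
\delta_0=\tfrac57P_2-\tfrac{12}7P_4. \label{deltas1}
\end{equation}
Both coefficients change sign between $\delta_g$ and $\delta_q$. They partly
cancel in the observed anisotropy
\begin{equation}
\delta[\eps]=\eps\,\delta_g+(1-\eps)\,\delta_q ,
\end{equation}
where $\eps$ from now on refers to accepted events.

For $G\to\gamma\gamma$ the $gg$ and $q\bar q$ shapes are $1+6z^2+z^4$ and
$1-z^4$ \cite{Kumar}. Hence $\delta_q^{\gamma\gamma}$ equals the $\delta_g$
of Eq.~(\ref{deltas}), and
\begin{equation}
\delta_g^{\gamma\gamma}=
\frac{\left(4z_c^2+\frac47z_c^4\right)P_2+\frac8{35}z_c^4P_4}
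{1+2z_c^2+z_c^4/5}. \label{deltagam}
\end{equation}

\section{Polarization of the RS graviton at order $\alpha_s$}
\label{sect:pol}

\subsection{Helicity amplitudes}

The graviton couples to the conserved energy-momentum tensor $T^{\mu\nu}$.
Its three-parton matrix elements have been studied as form factors
\cite{AHH} and in graviton-plus-jet production \cite{GRW,Karg}. We claim no
novelty for them, but derive the form that we need. Spinor notation and
splitting amplitudes are as in Ref.~\cite{Dixon}.

Take all partons outgoing, with total momentum $Q$. For an auxiliary
dimensionless spinor $\zeta$, set
\begin{equation}
e^\mu=\langle\zeta|\gamma^\mu\gamma^\nu|\zeta\rangle Q_\nu,\qquad
F=e_\mu e_\nu\langle{\rm partons}|T^{\mu\nu}|0\rangle .
\end{equation}
In the rest frame, $e^\mu e^\nu$ describes a state of maximal spin projection
on the axis defined by $\zeta$. Such states span the spin-2 space, so the
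quartic polynomial $F(\zeta)$ determines the polarization. For two partons,
the tree amplitudes with equal helicities vanish, while
\begin{equation}
F(a_g^-,b_g^+)\propto\frac{Q^4\av{a\zeta}^4}{\av{ab}^2},\qquad
F(a_q^-,b_{\bar q}^+)\propto
\frac{Q^4\av{a\zeta}^3\av{b\zeta}}{\av{ab}^2}. \label{two}
\end{equation}
These are the $|m|=2$ and $|m|=1$ states of Sec.~\ref{sect:ang}. For three
partons, with couplings and color factors removed, we now show that
\begin{equation}
F(a_g^-,b_g^+,r_g^+)\propto
\frac{Q^4\av{a\zeta}^4}{\av{ab}\av{br}\av{ra}},\qquad
F(a_q^-,b_{\bar q}^+,r_g^+)\propto
\frac{Q^4\av{a\zeta}^3\av{b\zeta}}{\av{ab}\av{br}\av{ra}}, \label{three}
\end{equation}
and that all other nonzero amplitudes follow by relabeling, charge
conjugation and parity.

By parity and quark helicity conservation, it suffices to consider total
helicity $H=1$ or $3$. The amplitude is a rational function of the
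unconstrained parton spinors, of mass dimension 3. It has at most simple
poles, at $\av{ab}=0$, $[ab]=0$ and their permutations.

The residues determine it uniquely. Indeed, a term without poles would be a
polynomial. It would need at least four undotted parton spinors to contract
with $\zeta^4$, and hence at least $4+2H$ dotted ones. Its dimension would be
at least 5.

At a square-bracket pole the QCD vertex has total helicity $-1$. The
remaining two-parton amplitude then has total helicity $H+1$, and vanishes.
At an angle-bracket pole it has total helicity $H-1$. Thus $F=0$ for $H=3$,
and only angle-bracket poles occur for $H=1$.

At such a pole, write the two parallel spinors as $\sqrt{x}\,|P\rangle$ and
$\sqrt{1-x}\,|P\rangle$. The residue is Eq.~(\ref{two}) times
$[x(1-x)]^{-1/2}$ times
\[
1,\quad x^2,\quad x^{1/2},\quad x^{3/2},\quad x^{3/2}(1-x)^{1/2}
\]
for the pairs $g^+g^+$, $g^-g^+$, $\bar q^+g^+$, $q^-g^+$ and $q^-\bar q^+$,
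respectively. Substitution shows that Eq.~(\ref{three}) has these residues.
The gluon-emission poles have the relative signs of the usual eikonal factor
$\av{ab}/(\av{ar}\av{rb})$.

It remains to check the sign and normalization of the $q^-\bar q^+$ residue,
which involves the gluon part of $T^{\mu\nu}$. A mismatch would add to the
quark amplitude a multiple of
\begin{equation}
\av{a\zeta}^2\,\langle\zeta|Q|r]^2/\av{ab}, \label{extra}
\end{equation}
which has the same residue at $\av{ab}=0$, up to a constant, and no other
pole. Continue to $Q^2=0$. There $e^\mu$ is proportional to $\av{Q\zeta}^2$
times a massless polarization vector with reference spinor $\zeta$.
Conservation of $T^{\mu\nu}$ therefore requires $F/\av{Q\zeta}^4$ to be
independent of $\zeta$. Eq.~(\ref{three}) vanishes at $Q^2=0$, whereas
(\ref{extra}) is proportional to $\av{Q\zeta}^2\av{a\zeta}^2$. The extra term
is thus absent, and Eq.~(\ref{three}) follows.

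We now cross to the physical process, with partons 1 and 2 incoming and
parton 3 outgoing. Let $E_i$ and ${\bf n}_i$ be their energies and directions
in the graviton rest frame. By Eq.~(\ref{three}), each helicity configuration
produces a symmetrized product of four spin-$\frac12$ states (Majorana's
representation \cite{Majorana}),
\begin{equation}
|\psi\rangle={\rm Sym}\,
|{\bf n}_a\rangle|{\bf n}_a\rangle|{\bf n}_a\rangle|{\bf n}_b\rangle,\qquad
\langle\psi|\psi\rangle=\tfrac14\left[1+3\cos^2(\theta_{ab}/2)\right],
\label{state}
\end{equation}
or the same state with all directions reversed. Its rate is proportional to
$E_a^3E_b\langle\psi|\psi\rangle/|\hat s\hat t\hat u|$. For $gg\to Gg$, $a=b$
runs over the three gluons. In the other channels, $(a,b)$ runs over the two
orderings of the fermions.

As a check, insert $2ME_{1,2,3}=M^2-\hat t,\ M^2-\hat u,\ \hat s-M^2$ and
$\hat s=4E_1E_2\sin^2(\theta_{12}/2)$. The summed rates for $gg\to Gg$ and
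$q\bar q\to Gg$ become proportional to
\[
\frac{(\hat s-M^2)^4+(\hat t-M^2)^4+(\hat u-M^2)^4}{\hat s\hat t\hat u},
\qquad
\frac{[(\hat t-M^2)^2+(\hat u-M^2)^2](4\hat t\hat u+\hat sM^2)}
{\hat s\hat t\hat u},
\]
which are the unpolarized results of Ref.~\cite{GRW}.

\subsection{A spin-2 Lam--Tung relation}

Let ${\bf N}$ be the unit normal to the two beams in the resonance rest
frame. Since ${\bf p}_3={\bf p}_1+{\bf p}_2$, all three parton directions are
perpendicular to ${\bf N}$. The rotation
$R=\exp(i\pi\,{\bf J}\cdot{\bf N})$ therefore takes each $|{\bf n}_i\rangle$
to the orthogonal state $|{-\bf n}_i\rangle$.

The matrix element $\langle\psi|R|\psi\rangle$ is a sum over pairings of the
four original spinors with the four rotated ones. Three of each set belong to
parton $a$, so every pairing contains the factor
$\langle{\bf n}_a|{-\bf n}_a\rangle=0$. Hence $\langle\psi|R|\psi\rangle=0$.
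Even and odd spin projections on ${\bf N}$ are equally probable:
\begin{equation}
{\rm Prob}\left(|{\bf J}\cdot{\bf N}|=1\right)=\tfrac12 . \label{half}
\end{equation}
This holds for every channel, helicity and phase-space point. It therefore
survives convolution with parton distributions and any cut on the jet.

Let $u$ be the cosine of the angle between the lepton and ${\bf N}$. Its
density is a mixture of the functions (\ref{shapes}), now with ${\bf N}$ as
the axis. At $u=1$ we have $f_g=f_0=0$ and $f_q=5/4$. By Eq.~(\ref{half}) the
density there is $5/8$, which is $5/4$ of the isotropic value. Writing the
density as $\frac12(1+b_2P_2+b_4P_4)$, we obtain $b_2+b_4=1/4$. In terms of
an average over events at full acceptance,
\begin{equation}
A_\perp\equiv{\rm E}\left[5P_2(u)+9P_4(u)\right]=
\begin{cases}
+1/4 & \text{RS graviton},\\
\phantom{+}0 & \text{spin-0},\\
-1/4 & Z',\ \gamma^*,\ Z.
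\end{cases} \label{sumrule}
\end{equation}
The last line is the Lam--Tung relation \cite{LamTung}, whose connection with
rotations about ${\bf N}$ was explained in Ref.~\cite{FLS}.

Through order $\alpha_s$, the three values do not depend on $M$, $y$, $q_T$
or the parton distributions. The graviton value of $A_{\rm CE}$, in contrast,
depends on the parton distributions already at leading order. The price is
statistical: for isotropic decays $5P_2+9P_4$ has variance 14, so excluding
spin-0 with $A_\perp$ alone takes $3.84\times14\times16\simeq860$ events.

\subsection{The helicity-zero fraction}\label{sect:rho}

In the Collins--Soper frame the incoming partons have polar angles
$\theta_1=\beta$ and $\theta_2=\pi-\beta$, with $\tan\beta=q_T/M$. Momentum
conservation gives $E_3\sin\theta_3=(E_1+E_2)\sin\beta$. The $m=0$ amplitude
of the state (\ref{state}) is $1/\sqrt6$ times the coefficient of $\xi^2$ in
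\[
\left(\cos\tfrac{\theta_a}2+\xi\sin\tfrac{\theta_a}2\right)^3
\left(\cos\tfrac{\theta_b}2+\xi\sin\tfrac{\theta_b}2\right).
\]
The probability of $m=0$ is consequently
\begin{equation}
\rho_0=\frac32\,\frac{\sin^2\theta_a\,\sin^2[(\theta_a+\theta_b)/2]}
{1+3\cos^2[(\theta_a-\theta_b)/2]}\le\frac32\sin^2\theta_a .
\end{equation}
We average this over the helicity configurations of each channel.
\begin{itemize}
\item[(i)] For $q\bar q\to Gg$, it gives
$\rho_0=3q_T^2/[2(M^2+4q_T^2)]$.
\item[(ii)] For $gg\to Gg$, we average $\frac38\sin^4\theta_a$ with weights
$E_a^4$. Since $(E_1+E_2)^4\le8(E_1^4+E_2^4)$, we get
$\rho_0\le\frac{27}8\sin^4\beta$.
\item[(iii)] For $qg\to Gq$, with the incoming quark labeled 1, the weights
are in the ratio $E_1^2:E_3^2$. From $E_1\ge M/2$ we have
$(E_1+E_2)^2=(M+E_3)^2\le5(E_1^2+E_3^2)$. The mean of $\sin^2\theta_a$ is
then at most $6\sin^2\beta$.
\end{itemize}
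In all cases, and so for any parton distributions,
\begin{equation}
\rho_0\le\frac{9\,q_T^2}{M^2+q_T^2}. \label{rhobound}
\end{equation}
Thus soft and collinear emission does not populate $m=0$, and the
sample average $\bar\rho_0$ is of order $\alpha_s$ without large logarithms.
We first set $\bar\rho_0=0$, as in Ref.~\cite{OPPT}, and restore it in
Sec.~\ref{sect:stab}.

\section{Identification of the spin-2 of the RS graviton}\label{sect:id}

\subsection{The limit of a purely angular analysis}

Consider an observable $\sum_iw(t_i)$, summed over events. Let $\Delta$ be
the difference of the means of $w$ under the graviton and the competing
hypothesis, and $\sigma^2$ its variance under the latter. As in
Ref.~\cite{OPPT}, we require an expected deviation of $\kappa$ standard
deviations, with $\kappa^2=3.84$ for 95\% C.L.:
\begin{equation}
\Nmin=\kappa^2\sigma^2/\Delta^2 . \label{criterion}
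\end{equation}
The center-edge asymmetry has $w=+1$ for $|z|<1/2$ and $w=-1$ otherwise.
Against spin-0, at $z_c=1$, it has $\Delta=15\eps/64$ and $\sigma=1$. This
reproduces the result $\Nmin=69.9/\eps^2$ of Ref.~\cite{OPPT}.

For a general weight we may take $\av w=0$. Against spin-0 we then have
$\Delta=\av{w\,\delta[\eps]}$ and $\sigma^2=\av{w^2}$. The Cauchy--Schwarz
inequality gives
\begin{equation}
\Nmin\ge\frac{\kappa^2}{I(\eps)},\qquad
I(\eps)\equiv\av{\delta[\eps]^2}=I_0+D\,(\eps-\eps_0)^2, \label{angular}
\end{equation}
with equality for $w=\delta[\eps]$. Here
\begin{equation}
D=\av{(\delta_g-\delta_q)^2},\qquad
\eps_0=\frac{\av{\delta_q^2}-\av{\delta_g\delta_q}}{D},\qquad
I_0=\frac{\av{\delta_g^2}\av{\delta_q^2}-\av{\delta_g\delta_q}^2}{D}.
\end{equation}
The angular log-likelihood ratio is itself a sum of weights, so it obeys
Eq.~(\ref{angular}).

For dileptons at $z_c=1$, Eq.~(\ref{deltas1}) gives
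$\av{\delta_g^2}=28/252$, $\av{\delta_g\delta_q}=-22/252$ and
$\av{\delta_q^2}=43/252$. Table~\ref{tab:const} lists the resulting
constants. It includes $z_c=0.97$, which corresponds to the pseudorapidity
cut $|\eta|<2.5$ at $|y|\simeq0.4$.

\begin{table}[htb]
\centering
\caption{\label{tab:const}Constants in Eq.~(\ref{angular}). The last column
is the sample needed by the best angular analysis at $\eps=\eps_0$.}
\vspace{2mm}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Channel & $z_c$ & $D$ & $\eps_0$ & $I_0$ & $\kappa^2/I_0$\\ \hline
$l^+l^-$ & 1 & 115/252 & 13/23 & 4/161 & 155\\
$l^+l^-$ & 0.97 & 0.3158 & 0.5762 & 0.02559 & 150\\
$\gamma\gamma$ & 1 & 235/252 & 16/47 & 1/329 & 1263\\
$\gamma\gamma$ & 0.97 & 0.8192 & 0.3121 & 0.002483 & 1547\\ \hline
\end{tabular}
\end{table}

\subsection{Jet-weighted asymmetry}

Divide the events into classes $j$ defined without reference to the decay
angles, for instance by the number of jets above a threshold
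$p_T^{\rm cut}$. Let $g_j$ and $q_j$ be the probabilities that an event with
$|m|=2$ or $|m|=1$ falls into class $j$. For $p_T^{\rm cut}\ll M$ these are,
up to hard-emission corrections, the jet rates of $gg$ and $q\bar q$
production; see Ref.~\cite{Ebert} for the zero-jet class. The population of a
class and its gluon fraction are
\begin{equation}
h_j=\eps\,g_j+(1-\eps)\,q_j,\qquad \eps_j=\eps\,g_j/h_j ,
\end{equation}
and its angular density is $1+\delta[\eps_j]$. For $N$ events we define
\begin{equation}
A_{\rm jet}=\frac1N\sum_{i=1}^Nw_{j_i}(t_i),\qquad \av{w_j}=0 .
\end{equation}

A scalar decays isotropically whatever accompanies it. Given the observed
classes $j_i$, the $t_i$ are then independent and uniform. The spin-0
distribution of $A_{\rm jet}$ is therefore known exactly, at any $N$, to all
orders in QCD and for any production mechanism. A wrong model of the jets can
reduce the sensitivity, but it cannot bias the test against a scalar.

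In Eq.~(\ref{criterion}) we now have
\begin{equation}
\Delta=\sum_jh_j\av{w_j\,\delta[\eps_j]},\qquad
\sigma^2=\sum_jh_j\av{w_j^2}. \label{moments}
\end{equation}
By the Cauchy--Schwarz inequality, $\Delta^2/\sigma^2$ is largest for
$w_j=\delta[\eps_j]$, where it equals $\sum_jh_jI(\eps_j)$. Since $I$ is
quadratic and $\sum_jh_j\eps_j=\eps$, we obtain
\begin{equation}
\Nmin=\frac{\kappa^2}{I(\eps)+D\,V},\qquad
V=\sum_jh_j(\eps_j-\eps)^2=\eps^2(1-\eps)^2\sum_j\frac{(g_j-q_j)^2}{h_j}.
\label{main}
\end{equation}
This lies strictly below the bound (\ref{angular}) whenever $0<\eps<1$ and
the two sets of jet rates differ. The argument applies separately at each
$y$, so jets also improve an analysis that already uses the rapidity.

The improvement does not depend on the Gaussian criterion (\ref{criterion}).
For exact likelihood-ratio tests, the spin-0 $p$-value falls exponentially
with $N$, at a rate given by the relative entropy. The classes change this
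rate from $K(\eps)=\av{(1+\delta[\eps])\ln(1+\delta[\eps])}$ to
$\sum_jh_jK(\eps_j)$, which is larger because $K$ is strictly convex.

\subsection{Weights independent of the gluon fraction}

The optimal weights involve $\eps$, and hence the poorly known gluon density
at large momentum fraction. This dependence can be removed. Choose fixed
numbers $x_j$ and set $w_j=\delta[x_j]$. For any $x$ and $x'$,
\begin{equation}
2\av{\delta[x']\,\delta[x]}-\av{\delta[x]^2}=I(x')-D\,(x'-x)^2 .
\end{equation}
Apply this to Eq.~(\ref{moments}), with $x'=1$ for gluon events and $x'=0$
for quark events. The result is
\begin{equation}
2\Delta-\sigma^2=I_0+D\left[\eps R_g+(1-\eps)R_q\right], \label{linear}
\end{equation}
where
\begin{equation}
R_g=(1-\eps_0)^2-\sum_jg_j(1-x_j)^2,\qquad
R_q=\eps_0^2-\sum_jq_j\,x_j^2 .
\end{equation}
Now $\Delta^2/\sigma^2\ge2\Delta-\sigma^2$, because $(\Delta-\sigma^2)^2\ge0$.
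If $R_g$ and $R_q$ are positive, it follows that
\begin{equation}
\Nmin\le N_*\equiv\frac{\kappa^2}{I_0+D\,\min(R_g,R_q)}
\qquad\text{for all }0\le\eps\le1 . \label{uniform}
\end{equation}

\subsection{Exclusion of spin-1}\label{sect:spin1}

Against a $Z'$ no jet information is needed. Its density in $t$ is $1+vP_2$,
with $v=2z_c^2/(3+z_c^2)\le1/2$. Take $w=P_4-P_2$, for which
$\sigma^2\le\frac32\av{w^2}=7/15$. At $z_c=1$ the mean of $w$ is $1/9$ for
$gg\to G$, $1/18$ for $q\bar q\to G$ and $-1/10$ for the $Z'$. Thus
$\Delta\ge7/45$, and
\begin{equation}
\Nmin^{Z'}<75\qquad\text{for all }\eps . \label{zprime}
\end{equation}
At $z_c=0.97$ the three means are $0.0956$, $0.0803$ and $-0.0955$, so the
same bound holds.

A general spin-1 state is harder to exclude. At $\eps=4/5$,
Eq.~(\ref{deltas1}) gives $\delta[\eps]=-P_2/2$. A vector with
helicity-conserving lepton couplings has $\delta=P_2/2$ for $|m|=1$ and
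$\delta=-P_2$ for $m=0$. The latter state can be produced through a tensor
coupling to quarks. If two thirds of the vectors have $m=0$, they reproduce
the graviton distribution in $t$ exactly. No test based on $t$ alone then
succeeds with any number of events. The conclusion of Ref.~\cite{OPPT} that
excluding spin-0 also excludes spin-1 is therefore restricted to the vector
and axial couplings considered there.

The jet classes remove this degeneracy. For any mixture of spins 0 and 1,
with arbitrary polarization, the density in class $j$ is $1+v_jP_2$.
Positivity requires $-1\le v_j\le2$. Thus $P_4$ has mean zero and variance
$\frac19+\frac{20}{693}v_j\le\frac{13}{77}$. For the graviton at $z_c=1$ its
mean is $\frac2{63}(4-5\eps_j)$. The weights $w_j=(4-5\eps_j)P_4$ therefore
exclude all states of spin at most 1 with
\begin{equation}
\Nmin^{J\le1}\le\frac{13}{77}\left(\frac{63}2\right)^2
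\frac{\kappa^2}{(4-5\eps)^2+25\,V}. \label{general}
\end{equation}
This is finite for every $\eps$ as soon as the two sets of jet rates differ.

\section{Numerical results}\label{sect:num}

\subsection{Required numbers of events}

To evaluate these formulas we need jet rates. In the approximation of
independent soft emissions, the jet multiplicity is Poisson distributed, with
means in the ratio $C_A/C_F=9/4$. This Casimir scaling is familiar from
quark--gluon discrimination \cite{Casimir}. We choose $p_T^{\rm cut}$ so that
half of the $q\bar q$ events have no jet. For orientation, the resummed
calculation of Ref.~\cite{Ebert} places this point near 25~GeV for
$M=750$~GeV. The means are then $\ln2$ and $\frac94\ln2$. For $0$, $1$, $2$
and at least $3$ jets,
\begin{equation}
q_j=(0.500,\,0.347,\,0.120,\,0.033),\qquad
g_j=(0.210,\,0.328,\,0.256,\,0.206). \label{rates}
\end{equation}
We call the use of all four classes ``counting''. A ``veto'' merges the last
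three. Eq.~(\ref{rates}) is a benchmark and not a precision prediction. The
entries below follow from it by substitution, and no simulation is involved.

\begin{table}[htb]
\centering
\caption{\label{tab:eps}Dilepton events needed to exclude spin-0 at 95\%
C.L., for $z_c=1$ and known $\eps$, to the nearest integer.}
\vspace{2mm}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$\eps$ & 0.2 & 0.4 & 0.5 & 0.6 & 0.7 & 0.8\\ \hline
$A_{\rm CE}$ \cite{OPPT} & 1748 & 437 & 280 & 194 & 143 & 109\\
Best angular analysis, Eq.~(\ref{angular}) & 45 & 103 & 143 & 151 & 116 & 77\\
Veto, Eq.~(\ref{main}) & 43 & 82 & 103 & 108 & 93 & 70\\
Counting, Eq.~(\ref{main}) & 41 & 72 & 88 & 95 & 86 & 68\\ \hline
\end{tabular}
\end{table}

\begin{table}[htb]
\centering
\caption{\label{tab:uniform}The bound (\ref{uniform}), valid for every
$\eps$, compared with the worst case of the best angular analysis. Two values
of $x_j$ indicate a veto and four indicate counting.}
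\vspace{2mm}
\begin{tabular}{|c|c|l|c|c|c|c|}\hline
Channel & $z_c$ & $x_j$ & $R_g$ & $R_q$ & $N_*$ & $\kappa^2/I_0$\\ \hline
$l^+l^-$ & 1 & 0.36, 0.68 & 0.0221 & 0.0235 & 110 & 155\\
 & & 0.38, 0.58, 0.76, 0.90 & 0.0336 & 0.0345 & 96 & \\ \hline
$l^+l^-$ & 0.97 & 0.38, 0.69 & 0.0229 & 0.0218 & 118 & 150\\
 & & 0.40, 0.59, 0.77, 0.91 & 0.0336 & 0.0328 & 107 & \\ \hline
$\gamma\gamma$ & 1 & 0.16, 0.415 & 0.0165 & 0.0170 & 208 & 1263\\
 & & 0.15, 0.29, 0.48, 0.73 & 0.0337 & 0.0302 & 123 & \\ \hline
$\gamma\gamma$ & 0.97 & 0.14, 0.38 & 0.0142 & 0.0154 & 272 & 1547\\
 & & 0.13, 0.26, 0.43, 0.69 & 0.0316 & 0.0276 & 153 & \\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:eps} compares the methods at fixed $\eps$. The gain from jets
is greatest where the angular analysis is weakest.
Table~\ref{tab:uniform} shows that fixing the weights costs almost nothing in
the worst case. By Eq.~(\ref{zprime}), each dilepton sample listed there also
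suffices to exclude a $Z'$.

For diphotons, $\delta_g$ and $\delta_q$ are nearly antiparallel, and the
distribution is almost flat near $\eps=1/3$. Jet counting reduces this worst
case by a factor of ten. Elsewhere the gain is smaller: at $\eps=0.6$ and
$z_c=1$, the requirement falls from 58 to 40 events.

With counting, $V=0.0357$, $0.0328$ and $0.0146$ at $\eps=0.4$, $0.6$ and
$0.8$. The model-independent bound (\ref{general}) is then about 130, 350 and
1760 dilepton events.

\subsection{Stability and mass reach}\label{sect:stab}

The gain does not require exact Casimir scaling. Suppose that the veto keeps
25\% of the $gg$ events instead of 21\%. For dileptons at $z_c=1$, the choice
$x_j=(0.40,0.67)$ gives $R_g=0.0174$, $R_q=0.0150$ and $N_*=121$.

Next we restore the helicity-zero fraction $\bar\rho_0$, again for dileptons
at $z_c=1$. From Eq.~(\ref{deltas1}), $\av{\delta_0\delta_g}=-1/21$ and
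$\av{\delta_0\delta_q}=-1/6$. An $m=0$ event in class $j$ thus contributes
\[
-\tfrac2{21}x_j-\tfrac13(1-x_j)-I(x_j)
\]
to the left side of Eq.~(\ref{linear}). This exceeds $-0.284$ for all four
counting weights. However these events are distributed among the classes,
\begin{equation}
\Delta^2/\sigma^2\ge0.0401\,(1-8.1\,\bar\rho_0).
\end{equation}
For the purely angular analysis, $\av{\delta_0\,\delta[\eps_0]}=-4I_0$, and
the worst case becomes $I_0(1-5\bar\rho_0)^2$. To first order in
$\bar\rho_0$, hard recoil therefore does not reduce the relative advantage.

A known Drell--Yan background can be subtracted. If it is at most a fraction
$b$ of the signal in every class, it multiplies $\sigma^2$ and $N_*$ by at
most $1+3b/2$, because its density in $t$ does not exceed $3/2$.

Finally, we give a rough translation into mass for the 14~TeV setting of
Ref.~\cite{OPPT}, with $c=0.1$ and 100~fb$^{-1}$. Table~1 of that paper,
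scaled by $c^2$ and to two lepton flavors, gives 1080 events at 2.5~TeV. Its
discovery limit corresponds to ten events at about 4.5~TeV. Logarithmic
interpolation gives $M\simeq[2.5+0.43\ln(1080/N)]$~TeV. With $N_*=107$ the
identification reach moves from 3.2 to about 3.5~TeV. These masses are now
excluded \cite{CMS}, so this estimate serves only as a comparison. At any
mass, the required luminosity is proportional to $\Nmin$.

\section{Concluding remarks}\label{sect:concl}

Correlating the decay angle with jet activity identifies the spin of the RS
graviton with fewer events than any analysis of the angle alone.
Eq.~(\ref{main}) gives the gain for arbitrary jet rates, and
Eq.~(\ref{uniform}) gives a sample size that suffices for every gluon
fraction. The same correlation lifts an exact degeneracy between the graviton
and a general spin-1 resonance. With larger samples, the sum rule
(\ref{sumrule}) distinguishes the graviton, a scalar and a $Z'$ by three pure
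numbers that receive no correction at order $\alpha_s$.

The quoted event numbers are expected sensitivities. They depend on the
benchmark (\ref{rates}), on a simplified acceptance and on negligible
background, which must be reassessed for diphotons. A precise projection will
need resummed jet rates at multi-TeV masses and a treatment of pile-up and
lepton isolation. Improved jet rates can be inserted directly into
Eqs.~(\ref{main}) and (\ref{uniform}). Like the Lam--Tung relation, the sum
rule is expected to be corrected at order $\alpha_s^2$; we have not
calculated that correction.

\end{document}
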